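\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F_2}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\sB}{\mathsf B}
\newcommand{\sK}{\mathsf K}

\title{The free loop $O(1)$ model is not always a factor of i.i.d.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct Cayley graphs on which the free loop $O(1)$ model, including the free uniform even subgraph, is not a factor of i.i.d., and others on which the gradient of the free Ising model is not. This gives negative answers to questions of Hutchcroft.
\end{abstract}

\section{Introduction}

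Random even subgraphs are natural combinatorial objects, and they also encode the Ising model. The \emph{loop $O(1)$ model} with weight $x\in(0,1]$ on a finite graph chooses an edge set $\eta$ with all degrees even, with probability proportional to $x^{|\eta|}$. For $x=\tanh\beta$ it is the high temperature expansion of the Ising model, and for $x=1$ it is the \emph{uniform even subgraph}. On an infinite graph, the limit along an exhaustion by finite subgraphs is called the \emph{free} model. Contracting the outside of each subgraph instead of deleting it gives the \emph{wired} model.

A standard question about an invariant process on a Cayley graph is whether it is a \emph{factor of i.i.d.}, that is, an equivariant function of independent labels. The random-cluster model always is \cite{HJL}. The free Ising model need not be, even on a regular tree \cite{Lyons}. But on a tree its \emph{gradient}, the set of edges whose ends have different spins, is itself i.i.d. Hutchcroft \cite{Hut} asked whether the Ising gradient, the loop $O(1)$ model and the random current are factors of i.i.d.\ in general. Angel, Ray and Spinka \cite{ARS} proved this for the wired loop $O(1)$ model, with the single exception of $x=1$ on two-ended graphs. For the free model they needed additional hypotheses, such as amenability or a finiteness condition on geodesic cycles, and they treated the free gradient on planar maps with a locally finite dual. To our knowledge the free case has remained open in general.

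Our main result is that the free model can fail to be a factor. The property we exploit comes from the work of Georgakopoulos \cite{Geo} on electrical networks, where a circulation is called \emph{non-elusive} if its net flow across every finite cut is zero. A sample of the free model is a non-elusive circulation modulo~2, while a wired sample need not be. On a double ray, for instance, the wired uniform even subgraph is the whole graph with probability $1/2$, and the free one is empty. In this example the finite cuts remove the obstruction to being a factor. We show that they can also create one.

\begin{theorem}\label{main}
For every $x_0\in(0,1]$ there is a Cayley graph of a finitely generated group on which the free loop $O(1)$ model is not a factor of i.i.d.\ for any $x\in[x_0,1]$.
\end{theorem}

The edges with an odd value in the free random current form the free loop $O(1)$ model with $x=\tanh\beta$, so the random current is not always a factor of i.i.d.\ either. A dual construction settles the remaining question.

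\begin{theorem}\label{ising}
For all $0<\beta_0\le\beta_1<\infty$ there is a Cayley graph of a finitely generated group on which the gradient of the free Ising model is not a factor of i.i.d.\ for any $\beta\in[\beta_0,\beta_1]$.
\end{theorem}

To see what has to go wrong, consider first $x=1$ and a finitely presented group. The closed walks traced by the relators span all finite even subgraphs, and each edge lies on finitely many of them. Adding them up with independent fair coefficients yields the free uniform even subgraph. In general arbitrarily long cycles are needed, and such a sum need not converge.

To rule out every other method we use an argument resembling the uniqueness proof in \cite{Geo}, which subtracts two currents and shows that the resulting non-elusive circulation must vanish. Assuming that the model is a factor, we resample a small proportion of the labels and subtract the two outputs. The difference is a sparse non-elusive circulation. Our graph carries a hierarchy of parity observables, and its finite cuts force the density of the difference to drop by a factor of two from each level to the next. For a factor of i.i.d.\ this is only possible if the observables at high levels are almost deterministic, and a percolation argument shows that they are not. For Theorem~\ref{ising}, Kirchhoff's cycle law takes over the role of the finite cuts.

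Several ingredients are borrowed. The finite cuts act as the parity checks of an expander code \cite{SS}. The use of a forbidden range of densities along a continuous coupling goes back to Gamarnik and Sudan \cite{GS}. An infinite graph of growing finite groups, made finitely generated by enlarging a subgroup, is the scheme of Dunwoody's inaccessible group \cite{Dun}.

We prove the obstruction in Section~\ref{sint} and describe the graphs in Section~\ref{scon}. Theorems~\ref{main} and~\ref{ising} are proved in Sections~\ref{smain} and~\ref{sising}. Section~\ref{srel} contains a consequence for topological spanning trees and an open problem.

\section{Definitions and basic facts}

We follow \cite{Die} for graph theory and \cite{Serre} for graphs of groups. Graphs may have parallel edges but no loops. A Cayley graph is simple and locally finite, its edges are the pairs $\{g,gs\}$ for generators $s$, and the group acts on the left. Edge sets are identified with vectors over $\F$.

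\subsection{Factors of i.i.d.}

Let a countable group $P$ act on a countable set $I$. A random element of $\F^I$ is a \emph{$P$-factor of i.i.d.} if it has the law of $F(U)$, where $U$ is a family of independent uniform labels indexed by a countable set on which $P$ acts freely, and $F$ is measurable and $P$-equivariant. This property passes to subgroups of $P$ and to measurable equivariant images. On a Cayley graph of $\Gamma$, a factor of i.i.d.\ means a $\Gamma$-factor. Asking for equivariance under all automorphisms gives a smaller class, so our theorems hold for that notion too.

For $t\in[0,1]$, obtain $U^t$ from $U$ by replacing each label, independently with probability $t$, by a fresh one. Equivariant functions of $(U,U^t)$ are again factors of i.i.d.

\begin{lemma}\label{noise}
Let $y$ be a measurable $\F$-valued function of $U$. Put $p=\PP(y(U)=1)$ and $d(t)=\PP(y(U)\ne y(U^t))$. Then $d$ is continuous, $d(0)=0$, and $d(t)\ge 2tp(1-p)$.
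\end{lemma}
\begin{proof}
Let $\sum_S f_S$ be the Efron--Stein decomposition of $f=(-1)^y$, indexed by the finite sets of labels \cite[Chapter~8]{OD}. Then
\[
d(t)=\tfrac12\sum_{S\ne\emptyset}\bigl(1-(1-t)^{|S|}\bigr)\|f_S\|_2^2,
\qquad \sum_{S\neq\emptyset}\|f_S\|_2^2=4p(1-p). \qedhere
\]
\end{proof}

\subsection{Even subgraphs}

For a locally finite graph $G$, let $\cC(G)$ be the closure in $\F^{E(G)}$ of the space of finite even subgraphs. A finite edge set meets all cycles evenly if and only if it is a cut. Hence $\cC(G)$ consists of the edge sets that meet every finite cut evenly: the non-elusive circulations modulo~2. The free loop $O(1)$ model, whose existence is shown in \cite{ARS}, is clearly supported on $\cC(G)$.

We write $\PP_p$ for Bernoulli bond percolation with parameter $p$. The next lemma uses the coupling of Grimmett and Janson \cite{GJ}.

\begin{lemma}\label{fair}
Let $\eta$ be a sample of the free loop $O(1)$ model with weight $x$, and let $\phi$ be a finite edge set. Then
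\[
\tfrac12\,\PP_x(\text{some open cycle meets $\phi$ oddly})\le \PP(|\eta\cap\phi|\text{ is odd})\le\tfrac12 .
\]
\end{lemma}
\begin{proof}
In a finite graph with edge set $E$, let $\omega$ be the union of $\eta$ and an independent sample of $\PP_x$. The probability of a pair $(\eta,\omega)$ is proportional to $x^{|\omega|}(1-x)^{|E\setminus\omega|}$, so given $\omega$ the set $\eta$ is a uniform even subgraph of $\omega$. Thus $|\eta\cap\phi|$ is odd with conditional probability $1/2$ if some cycle in $\omega$ meets $\phi$ oddly, and $0$ otherwise. Now pass to the limit along an exhaustion.
\end{proof}

\subsection{The Ising model and percolation}\label{sperc}

The \emph{free Ising model} is the limit, along an exhaustion, of the measures on $\{\pm1\}^V$ with weights $\exp(\beta\sum_{uv\in E}\sigma_u\sigma_v)$. It can be sampled by giving independent fair signs to the clusters, finite and infinite, of the free random-cluster model with $q=2$ and $p=1-e^{-2\beta}$. The latter stochastically dominates $\PP_{\tanh\beta}$ and is dominated by $\PP_p$. See \cite{GriRC,HJL} for these facts.

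Densities in $\Z^d$ are taken along growing cubes, whose centre does not matter. Supercritical percolation on $\Z^d$ almost surely has a unique infinite cluster, of density equal to the percolation probability $\theta$, and $p_c(\Z^d)\to0$ as $d\to\infty$ \cite{GriP}. The origin of $\Z^{jd}$ lies in $j$ edge-disjoint copies of $\Z^d$. So for every $p_0>0$ there is a $d$ such that $\theta>1/2$ for all $p\ge p_0$. We call such a $d$ \emph{large for $p_0$}.

\section{Intermediate results}\label{sint}

\subsection{Sparse factors on trees}

A factor of i.i.d.\ subset of a tree that has small density spans few edges. This is a known consequence of the comparison with random regular graphs, see \cite{BS,Lyons}. We prove the version that we need.

Let a group $\Lambda$ act freely on the vertices and edges of a tree $T$, with finite quotient $Q$. For an invariant random set $W\subseteq V(T)$, choose one lift of each vertex and each edge of $Q$. Let $v(W)$ be the expected number of chosen vertices in $W$, and $e(W)$ the expected number of chosen edges with both ends in $W$.

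\begin{lemma}\label{sparse}
There is a $\delta_Q>0$, depending only on $Q$, such that every $\Lambda$-factor of i.i.d.\ $W\subseteq V(T)$ with $v(W)\le\delta_Q$ satisfies $e(W)\le\frac43v(W)$.
\end{lemma}
\begin{proof}
Let $Q$ have $q$ vertices and maximum degree $\Delta$, and orient its edges. Form $Q_N$ by replacing each vertex by $N$ vertices and each edge by an independent uniform perfect matching.

Fix a set of $s\le N/2$ vertices of $Q_N$. At most $\Delta s$ edges have their tail in it. If we reveal the heads of some of these edges one at a time, each lies in the set with conditional probability at most $s/(N-s)\le 2s/N$. So the expected number of $s$-sets spanning at least $4s/3$ edges is at most
\[
\binom{qN}{s}2^{\Delta s}(2s/N)^{4s/3}\le\bigl(C(s/N)^{1/3}\bigr)^s,
\]
where $C$ depends only on $Q$. Choose $\delta_Q\le1/4$ with $C(2\delta_Q)^{1/3}\le1/2$. By dominated convergence, the sum of these bounds over $1\le s\le2\delta_QN$ tends to $0$. Hence with high probability every set of $s\le2\delta_QN$ vertices spans at most $4s/3$ edges.

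Since $\Lambda$ acts freely on the labels, we may attach them equivariantly to the vertices of $T$. We can then approximate $W$, with arbitrarily small error probability at each vertex, by a factor $W'$ in which the membership of a vertex depends only on the labels within some distance $R$. In particular we may assume $v(W')<2\delta_Q$.

The expected number of cycles of any given length in $Q_N$ is bounded. So with high probability all but $o(N)$ vertices have a neighbourhood of radius $R+1$ that is isomorphic, over $Q$, to one in $T$. Give $Q_N$ independent labels and apply the rule defining $W'$ at these vertices. By Chebyshev's inequality, with high probability the resulting set has $(v(W')+o(1))N$ vertices and spans $(e(W')+o(1))N$ edges. Thus $e(W')\le\frac43v(W')$. Let $W'$ tend to $W$.
\end{proof}

\subsection{Amplifying codes}

Let a countable group $P$ act transitively on each of the disjoint sets $B_0,B_1,\dots$, and let $B$ be their union. We call a linear subspace $\cL\subseteq\F^B$ \emph{amplifying} if the following holds for some integer $k\geq 1$ and some finite bipartite graph $Q$, whose vertex classes consist of \emph{bits} of degree $8$ and \emph{checks} of degree $4k$. For each $n\ge1$ there is a tree $T_n$ and a subgroup $\Lambda_n\le P$ acting freely on it with quotient $Q$, such that
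\begin{enumerate}[(A1)]
\item the vertices of $T_n$ over bits are elements of $B_n$, and $\Lambda_n$ acts on them as a subgroup of $P$;
\item for each vertex $w$ of $T_n$ over a check there is a set $D(w)$ of $k$ elements of $B_{n-1}$, such that every $y\in\cL$ which equals $1$ at exactly one neighbour of $w$ equals $1$ somewhere in $D(w)$.
\end{enumerate}

\begin{lemma}\label{obstr}
Let $Y$ be a $P$-factor of i.i.d.\ with values in an amplifying space $\cL$, and let $p_n=\PP(Y_c=1)$ for $c\in B_n$. Then $p_n(1-p_n)=O(2^{-n})$.
\end{lemma}
\begin{proof}
Write $Y=F(U)$ and consider the difference $Z=F(U)+F(U^t)$. It is a $P$-factor of i.i.d.\ with values in $\cL$. Put $d_n(t)=\PP(Z_c=1)$ for $c\in B_n$. Let $Q$ have $q_B$ bits and $q_K$ checks, so that $kq_K=2q_B$, and put $\delta=\delta_Q/(5q_B)$. We claim that for all $n\ge1$ and all $t$,
\begin{equation}\label{gap}
d_n(t)\le\delta\quad\Longrightarrow\quad d_{n-1}(t)\ge2d_n(t).
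\end{equation}

Call $c$ \emph{marked} if $Z_c=1$. Let $W\subseteq V(T_n)$ consist of the marked bits and the checks with at least two marked neighbours. Writing $d_n$ for $d_n(t)$, we have
\[
e(W)\le8q_Bd_n\qquad\text{and}\qquad v(W)\le q_Bd_n+e(W)/2 .
\]
So $v(W)\le5q_Bd_n\le\delta_Q$. Lemma~\ref{sparse} gives $e(W)\le\frac43\bigl(q_Bd_n+e(W)/2\bigr)$, that is, $e(W)\le4q_Bd_n$.

Choose one lift of each check of $Q$. The expected number of edges joining these lifts to marked bits is $8q_Bd_n$, and the edges spanned by $W$ account for at most half of this. Hence the expected number of chosen checks with exactly one marked neighbour is at least $4q_Bd_n$. By (A2) it is at most $kq_Kd_{n-1}=2q_Bd_{n-1}$. This proves \eqref{gap}.

By Lemma~\ref{noise} there is a $t_0>0$ with $d_0\le\delta$ on $[0,t_0]$. Suppose that $d_{n-1}\le\delta$ on $[0,t_0]$. By \eqref{gap}, on this interval $d_n$ takes no value in $(\delta/2,\delta]$. As $d_n$ is continuous and $d_n(0)=0$, it stays at most $\delta/2$, and then $d_n\le d_{n-1}/2$ by \eqref{gap} again. By induction $d_n(t_0)\le2^{-n}\delta$. On the other hand $d_n(t_0)\ge2t_0p_n(1-p_n)$ by Lemma~\ref{noise}.
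\end{proof}

\section{Construction of the graphs}\label{scon}

We first glue finite graphs along a tree to obtain a graph $X$ with finitely many orbits of edges, whose vertices may have infinite degree. We then expand the vertices of $X$ to obtain a Cayley graph.

\subsection{Towers}\label{stower}

Put $A_n=\Z_2^n$. A \emph{tower} consists of two finite digraphs $\sB$ and $\sK$, two finite groups $R_\sB$ and $R_\sK$, and for each \emph{level} $n\ge0$ an action of $A_n\times R_\sB$ on $\sB$ and of $A_n\times R_\sK$ on $\sK$. The edges of $\sB$ and $\sK$ are called \emph{slots}. Each slot is \emph{horizontal}, \emph{up} or \emph{down}, and the actions preserve these types as well as the directions. We require the following.
\begin{enumerate}[(T1)]
\item At level $n$ every horizontal slot has stabiliser $A_n$. The two digraphs have the same positive number of orbits of horizontal slots.
\item In each digraph the up slots form one orbit, and at levels $n\ge1$ so do the down slots. The stabiliser of an up slot of either digraph at level $n$ is isomorphic to the stabiliser of a down slot of the other at level $n+1$.
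\item At level $0$ the down slots have trivial stabilisers.
\item The down slots form a connected spanning subgraph of one of the digraphs. The down and horizontal slots together form a connected spanning subgraph of the other.
\end{enumerate}

A tower defines a graph of groups with vertices $\sB_n,\sK_n$ $(n\ge0)$ and vertex groups $A_n\times R_\sB$, $A_n\times R_\sK$. Match the orbits of horizontal slots of $\sB$ with those of $\sK$, and for each matched pair join $\sB_n$ to $\sK_n$ by an edge with group $A_n$. Join $\sB_n$ to $\sK_{n+1}$, and $\sK_n$ to $\sB_{n+1}$, by one edge each. Using (T2), identify its group with the stabiliser of an up slot at the lower end and with that of a down slot at the upper end.

Let $P$ be the fundamental group and $T$ the Bass--Serre tree. The vertices of $T$ over $\sB_n$ and $\sK_n$ are the \emph{bit nodes} and \emph{check nodes} of level $n$. Let $B_n$ be the set of bit nodes of level $n$, on which $P$ acts transitively. By inducing the actions of the vertex groups to $P$, we give each node its own copy of $\sB$ or $\sK$. The edge groups are the stabilisers of slots, so the edges of $T$ at a node correspond equivariantly to its slots, apart from the down slots of level $0$. In this way each edge of $T$ \emph{pairs} two slots.

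The graph of groups induced on $\{\sB_n,\sK_n\}$ has fundamental group $A_n\times(R_\sB*R_\sK*F)\le P$ with $F$ free of finite rank. Its Bass--Serre tree $T_n\subseteq T$ contains all horizontal edges at each of its nodes. Let $\Lambda_n$ be the kernel of the natural map $R_\sB*R_\sK*F\to R_\sB\times R_\sK$. Then
\begin{equation}\label{level}
\text{$\Lambda_n$ acts freely on $T_n$, with a finite quotient $Q$ independent of $n$.}
\end{equation}

Now fix a \emph{gadget}: a finite connected digraph with two distinct specified ends. Define $X$ from the disjoint union of the digraphs of all nodes as follows. For any two paired slots, identify their tails, identify their heads, and delete both slots. Replace each down slot of level $0$ by a copy of the gadget. By (T3), $P$ acts on $X$, freely on $E(X)$ and with finitely many orbits of edges.

\begin{lemma}
$X$ is connected.
\end{lemma}
\begin{proof}
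It suffices to show, by induction on $n$, that the vertices of any node of level $n$ lie in one component. The ends of a down slot of level $n$ are joined by a gadget or belong to a node of level $n-1$. By (T4) this settles one of the two kinds of nodes of level $n$. Then the ends of each horizontal slot lie in one component too, which settles the other kind.
\end{proof}

Let $s$ be a slot of a node $t$. If $s$ corresponds to the edge $tt'$ of $T$, the \emph{branch} at $s$ is the subgraph of $X$ arising from the component of $T-tt'$ that contains $t'$; we say that it \emph{begins} with $t'$. If $s$ is a down slot of level $0$, its branch is its gadget.

All identifications are injective and follow the edges of a tree. So a vertex of $X$ comes from at most one vertex of each node, and the nodes it comes from form a subtree. Consequently the branches at the slots of $t$ partition $E(X)$, they meet each other only in vertices of $t$, and the branch at $s$ contains no vertices of $t$ other than the ends of $s$. Given a set of open edges, we call the branch at $s$ \emph{crossed} if it contains an open path between the ends of $s$. Directions are ignored here and in all statements about paths and cycles.

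\subsection{From a tower to a Cayley graph}

\begin{lemma}\label{cayley}
Let $P$ and $X$ be as above, and let $d\ge1$. There are a group $\Gamma\ge P$, a subgroup $H=H'\times\Z^d$ of $\Gamma$, and a Cayley graph $G$ of $\Gamma$ with the following properties. Call the left cosets of $H$ \emph{cells} and those of $\Z^d$ \emph{fibres}.
\begin{enumerate}[\rm(i)]
\item Each cell induces the Cartesian product of a Cayley graph of $H'$ with the lattice $\Z^d$.
\item $X$ embeds $P$-equivariantly in the graph $\tilde X$ obtained from $G$ by contracting the cells. Every path of $\tilde X$ with both ends in $X$ lies in $X$.
\item Viewed in $G$, the ends of the edges of $X$ lie in pairwise distinct fibres.
\end{enumerate}
\end{lemma}
\begin{proof}
Every countable group embeds in a finitely generated one \cite{HNN}. Let $H'\ge P\times\Z$ be finitely generated, and put $H=H'\times\Z^d$. The graph $X$ has finitely many orbits of vertices; let $P_1,\dots,P_r$ be the stabilisers of representatives. Let $\Gamma$ be the fundamental group of the graph of groups with two vertex groups $P$ and $H$, joined by $r$ edges with groups $P_1,\dots,P_r$. Its Bass--Serre tree $S$ has vertex set $\Gamma/P\sqcup\Gamma/H$. The neighbours of the vertex $P$ form a $P$-set isomorphic to $V(X)$, so we may identify each $v\in V(X)$ with a cell.

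The stabiliser of $v$ in $P$ acts on the fibres of $v$ as a conjugate of some $P_i$ acts on $H'$ by left multiplication. This action is free and has infinitely many orbits. So for each edge $e=uv$ in a set of orbit representatives of $E(X)$ we can choose $a_e\in u$ and $b_e\in v$ such that the fibres of all chosen elements lie in distinct $P$-orbits, each of them free.

Define $G$ using a finite generating set of $H'$, the standard generators of $\Z^d$, and the elements $a_e^{-1}b_e$. This gives (i). The edges between different cells are the pairs $\{\gamma a_e,\gamma b_e\}$ with $\gamma\in\Gamma$, and such an edge determines $\gamma$ and $e$. Indeed, if $\{\gamma a_e,\gamma b_e\}=\{a_f,b_f\}$, then $P$ and $\gamma P$ have two common neighbours in $S$. So $\gamma\in P$, and then $e=f$ and $\gamma=1$ by the choice of the fibres.

The edges with $\gamma\in P$ form a copy of $X$ in $\tilde X$ that satisfies (iii). The graph $\tilde X$ is the edge-disjoint union of the translates $\gamma X$ with $\gamma P\in\Gamma/P$, and $V(\gamma X)$ is the neighbourhood of $\gamma P$ in $S$. As $S$, $X$ and the cells are connected, so is $G$; thus our finite set generates $\Gamma$. Finally, splitting a path of $\tilde X$ into maximal segments inside single translates yields a non-backtracking walk in $S$. If it joins two neighbours of $P$, it has length two and passes through $P$. This proves (ii).
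\end{proof}

From now on we regard $E(X)$ as a subset of $E(G)$. For percolation on $G$, a \emph{giant} of a fibre is an infinite cluster of the open edges inside that fibre.

\begin{lemma}\label{giants}
Let $d$ be large for $p_0$, and let $p\ge p_0$. Then $\PP_p$-almost surely each fibre has a unique giant, of density greater than $1/2$, and any two giants in the same cell are joined by an open path in that cell.
\end{lemma}
\begin{proof}
The first assertion is from Section~\ref{sperc}. Two adjacent fibres of a cell are joined by a perfect matching that respects the $\Z^d$ coordinate. As both densities exceed $1/2$, infinitely many of its edges join the two giants. The states of these edges are independent of the giants, so almost surely one of them is open.
\end{proof}

\section{The main result: the loop $O(1)$ model}\label{smain}

We use the following tower.
\begin{itemize}
\item $\sB$ is a cycle of ten slots: eight horizontal, one up and one down. The group $R_\sB$ is trivial, and $A_n$ acts trivially.
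\item $\sK$ has vertices $a_1,a_2,a_3,b_1,b_2,b_3$, and all slots point from an $a_i$ to a $b_j$. There is one up slot $a_ib_i$ for each $i$. For each $i\ne j$ there are eight horizontal slots and two down slots $a_ib_j$, which we call a \emph{side}.
\item $R_\sK=S_3$ permutes the indices. For $n\ge1$, an element of $A_n$ swaps the two down slots of every side if its last coordinate is non-zero, and it fixes everything else.
\end{itemize}
The group $S_3$ acts simply transitively on the six sides, which gives (T1) and (T3). At level $n$ the up slots of $\sB$ and $\sK$ have stabilisers $A_n$ and $A_n\times\Z_2$. At level $n+1$ the down slots of $\sK$ and $\sB$ have stabilisers isomorphic to $A_n$ and $A_{n+1}$. This gives (T2). The sides form a hexagon, and (T4) follows.

Put $\alpha=1/11$. The gadget consists of $M$ parallel edges, where $(1-x_0/4)^M\le3\alpha^2$. Let $d$ be large for $x_0$, and let $G$ be given by Lemma~\ref{cayley}.

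Let $\eta$ be a finite even subgraph of $G$. It induces an even subgraph of $\tilde X$, which decomposes into cycles. By Lemma~\ref{cayley}(ii) each of these lies in $X$ or has no edge in $X$, so $\eta\cap E(X)$ is even in $X$. Its restriction to the branch at a slot $s$ can have odd degree only at the ends of $s$. Let the \emph{flux} through $s$ be $1$ if both ends have odd degree there, and $0$ if neither has.

The branches at the slots of a node partition $E(X)$, and so do the branches at two paired slots. Counting degrees, we find that
\begin{equation}\label{flux}
\begin{minipage}{0.85\textwidth}
paired slots have the same flux, and in each node the slots of flux $1$ form an even subgraph.
\end{minipage}
\end{equation}
In particular all slots of a bit node $c$ have the same flux, which we denote by $Y_c(\eta)$.

\begin{lemma}\label{finite}
For each bit node $c$ there is a finite set $\phi_c\subseteq E(X)$ such that $Y_c(\eta)\equiv|\eta\cap\phi_c|\pmod 2$ for all finite even subgraphs $\eta$ of $G$.
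\end{lemma}
\begin{proof}
We use induction on the level of $c$. At level $0$, take the gadget at the down slot of $c$. At level $n+1$, the down slot of $c$ is paired with an up slot $a_ib_i$ of a check node of level $n$. By \eqref{flux}, $Y_c$ is the sum of the fluxes through the other slots at $a_i$. Each of these is paired with a slot of a bit node of level $n$ or $n-1$, or has a gadget as its branch.
\end{proof}

Thus $Y=(Y_c)$ extends to a continuous linear map on $\cC(G)$. By continuity this extension is $P$-equivariant.

\begin{lemma}\label{amp}
The space $\cL=Y(\cC(G))$ is amplifying.
\end{lemma}
\begin{proof}
We use the trees in \eqref{level}, in which bit nodes have degree $8$ and check nodes have degree $48$. Let $w$ be a check node of level $n\ge1$, and let $D(w)$ consist of the $k=12$ bit nodes attached to its down slots.

The slots of $w$ that leave $\{a_i,b_i\}$ are horizontal or down. By \eqref{flux}, the values $Y_c(\eta)$ of the bit nodes attached to these slots sum to zero whenever $\eta$ is finite. By continuity this holds for all $\eta\in\cC(G)$; it expresses conservation across a finite cut of $G$. Now suppose that exactly one bit node attached to a horizontal slot of $w$ has value $1$, and let $a_ib_j$ be this slot. It leaves $\{a_i,b_i\}$, so some element of $D(w)$ has value $1$ as well.
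\end{proof}

It remains to show that the variables $Y_c$ do not become deterministic at high levels.

\begin{lemma}\label{cycle}
Let $x\ge x_0$ and let $c$ be a bit node. With $\PP_x$-probability at least $9/11$, some open cycle of $G$ meets $\phi_c$ oddly.
\end{lemma}
\begin{proof}
Call an edge of $X$ \emph{good} if it is open and both its ends lie in the giants of their fibres. By Lemma~\ref{cayley}(iii) the edges of $X$ are good independently, each with probability at least $x_0/4$. Say that a slot \emph{fails} if its branch is not crossed by good edges. We claim that a down slot fails with probability at most $\alpha$ in a check node, and at most $3\alpha^2$ in a bit node.

At level $0$ this holds by the choice of $M$. Assume it at level $n$. The two down slots in a side of a check node of level $n$ have edge-disjoint branches, so both fail with probability at most $\alpha^2$.

A down slot of a bit node of level $n+1$ is paired with an up slot of a check node of level $n$. The ends of that up slot are joined by a path of three sides. So the failure probability is at most $3\alpha^2$.

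A down slot of a check node of level $n+1$ is paired with the up slot of a bit node $t$ of level $n$. It can fail only if one of the nine other slots of $t$ fails. The down slot of $t$ fails with probability at most $3\alpha^2$. Each horizontal slot of $t$ is paired with a slot in a side of level $n$, so it fails with probability at most $\alpha^2$. The total is $11\alpha^2=\alpha$, which proves the claim.

The up slot of $c$ is paired with a down slot $s$ of a check node. Let $s'$ be the other down slot in the same side. With probability at least $1-2\alpha$ neither $s$ nor $s'$ fails, and then the two crossing paths form a cycle of good edges in $X$. By Lemma~\ref{giants} we can almost surely complete it inside the cells to an open cycle $C$ of $G$. The flux of $C$ through $s$ is $1$, so $|C\cap\phi_c|$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $x\in[x_0,1]$, and let $\eta$ be a sample of the free loop $O(1)$ model on $G$. By Lemmas~\ref{fair}, \ref{finite} and~\ref{cycle}, every bit node $c$ satisfies
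\[
9/22\le\PP(Y_c(\eta)=1)\le1/2 .
\]
If $\eta$ were a $\Gamma$-factor of i.i.d., then $Y(\eta)$ would be a $P$-factor of i.i.d.\ with values in the amplifying space of Lemma~\ref{amp}. This contradicts Lemma~\ref{obstr}.
\end{proof}

\section{The Ising gradient}\label{sising}

The gradient of a spin configuration meets every cycle evenly. To turn this into an amplifying code we exchange the roles of series and parallel connections, and use the following tower.
\begin{itemize}
\item $\sB$ has two vertices and eleven slots from the first to the second: eight horizontal, two down and one up. The group $R_\sB=\Z_2$ fixes the up slot and swaps the other slots in pairs of the same type.
\item $\sK$ consists of one up slot and two internally disjoint directed paths from its tail to its head. Each path has four horizontal slots followed by one down slot. The group $R_\sK=\Z_2$ swaps the two paths.
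\item The groups $A_n$ act trivially.
\end{itemize}
At level $n$ the horizontal and down slots have stabiliser $A_n$, and the up slots have stabiliser $A_n\times\Z_2\cong A_{n+1}$. Each digraph has four orbits of horizontal slots. Conditions (T1)--(T4) follow.

Put $\alpha=1/200$. The gadget is a path with $M$ edges, where $(1-e^{-2\beta_1})^M\le\alpha$. Let $d$ be large for $\tanh\beta_0$, and let $G$ be given by Lemma~\ref{cayley}.

For $\tau\colon V(X)\to\{\pm1\}$ and a bit node $c$, put $Y_c(\tau)=1$ if $\tau$ differs on the two vertices of $c$, and $Y_c(\tau)=0$ otherwise.

\begin{lemma}\label{amp2}
The set of all $Y(\tau)$ is an amplifying space.
\end{lemma}
\begin{proof}
It is linear because $Y(\tau\tau')=Y(\tau)+Y(\tau')$. In the trees of \eqref{level} all nodes have degree $8$. For a check node $w$ of level $n\ge1$, let $D(w)$ consist of the $k=2$ bit nodes attached to its down slots. The horizontal and down slots of $w$ form a cycle, around which $\tau$ changes an even number of times. This gives (A2).
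\end{proof}

\begin{lemma}\label{sub}
If $p\le1-e^{-2\beta_1}$, then the two vertices of a bit node $c$ are joined by an open path in $X$ with $\PP_p$-probability at most $11\alpha$.
\end{lemma}
\begin{proof}
Since paths are finite, we may fix a finite subtree $T'\ni c$ of $T$ and declare the gadgets of all nodes outside $T'$ closed. Consider the branches that point away from $c$. We claim that such a branch is crossed with probability at most $10\alpha$ if it begins with a bit node, and at most $\alpha$ otherwise.

This holds for gadgets, and for branches beginning with a node outside $T'$. We proceed by induction from the leaves of $T'$ towards $c$. A branch beginning with a bit node is crossed only if the branch at one of the ten remaining slots of that node is crossed. Each of these is a gadget or begins with a check node, which gives the bound $10\alpha$.

For a branch beginning with a check node, note that for any slot $s$ of $\sK$ there are two paths in $\sK-s$ between the ends of $s$, each with at least two slots. A crossing requires the branches at all slots of one such path to be crossed. These branches are edge-disjoint, so the probability is at most $2(10\alpha)^2=\alpha$. This proves the claim.

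Finally, a path between the two vertices of $c$ lies in one of its eleven branches, and none of these begins with a bit node.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ising}]
Let $\beta\in[\beta_0,\beta_1]$. Sample the free random-cluster configuration $\omega$ on $G$, and obtain the free Ising configuration $\sigma$ by giving its clusters independent fair signs.

Since $\omega$ dominates $\PP_{\tanh\beta_0}$, Lemma~\ref{giants} shows that almost surely each cell $v$ has a cluster $K_v$ of $\omega$ with lower density greater than $1/2$ in every fibre of $v$. This cluster is unique. Let $\tau(v)$ be its sign. Then $\tau(v)$ is the unique spin value with lower density greater than $1/2$ in the fibres of $v$. So $\tau$ is a measurable equivariant function of $\sigma$, and it changes sign when $\sigma$ does. As $G$ is connected, $Y(\tau)$ is therefore a $P$-equivariant function of the gradient of $\sigma$.

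Let $u,v$ be the two vertices of a bit node $c$. Then $\PP(Y_c(\tau)=1)=\frac12\PP(K_u\ne K_v)$. If $K_u=K_v$, then $\tilde X$ contains an $\omega$-open path from $u$ to $v$, and by Lemma~\ref{cayley}(ii) this path lies in $X$. Since $\omega$ is dominated by $\PP_p$ with $p=1-e^{-2\beta}$, Lemma~\ref{sub} yields
\[
\tfrac12(1-11\alpha)\le\PP(Y_c(\tau)=1)\le\tfrac12
\]
at every level. By Lemmas~\ref{obstr} and~\ref{amp2}, $Y(\tau)$ is not a $P$-factor of i.i.d. Hence the gradient of $\sigma$ is not a $\Gamma$-factor of i.i.d.
\end{proof}

The graphs in both theorems have to depend on the range of parameters. On a fixed Cayley graph, the random-cluster model has only finite clusters when $x$ or $\beta$ is small enough. Both processes can then be sampled cluster by cluster, and so they are factors of i.i.d.

\section{Relationship to topological spanning trees}\label{srel}

The space $\cC(G)$ is the topological cycle space of Diestel and K\"uhn; see \cite[Chapter~8]{Die}, where it is also shown that every connected locally finite graph has a topological spanning tree in its Freudenthal compactification. Theorem~\ref{main} shows that there need not be an equivariant way to choose one from independent labels.

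\begin{corollary}
There is a Cayley graph in which no random topological spanning tree is a factor of i.i.d.
\end{corollary}
\begin{proof}
Let $G$ be as in Theorem~\ref{main}, and suppose that $T$ is such a tree. Every edge lies in only finitely many fundamental circuits of $T$, and summing these circuits defines a continuous linear bijection from $\F^{E(G)\setminus E(T)}$ onto $\cC(G)$ \cite{Die}. With independent fair coefficients, the sum is a factor of i.i.d.\ whose law is the Haar measure of $\cC(G)$. The free uniform even subgraph has the same law, being the limit of the uniform measures on an increasing sequence of finite subgroups with dense union. This contradicts Theorem~\ref{main} with $x=1$.
\end{proof}

By the argument in the introduction, the groups of Theorem~\ref{main} cannot be finitely presented. That argument only applies to $x=1$, which leaves the following question.

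\begin{problem}
Is the free loop $O(1)$ model a factor of i.i.d.\ for every $x<1$ on every Cayley graph of a finitely presented group?
\end{problem}

\end{document}
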